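\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\q}{\mathsf{q}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the quantitative hydrodynamic limit\\ for gradient interface models}
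\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong and Dario proved that the Langevin dynamics of the uniformly convex $\nabla\phi$ model converges to its hydrodynamic limit at rate $\ep^{1/2}$, up to a logarithm in dimension two, with Gaussian stochastic integrability. We give a short proof of this theorem under the same assumptions. The argument is an energy estimate for the expectation of the interface, which is closed by a Caccioppoli inequality for the centered difference of two solutions. It uses no two-scale expansion, no estimate on the fluctuations of the flux, and no heat kernel or H\"older regularity theory. It also shows that the random part of the error is of order at most $\ep$, up to the same logarithm.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and informal summary}

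The $\nabla\phi$ model describes an interface by a height function $\phi:\Zd\to\R$, with $d\geq2$. Each edge $e$ contributes $V(\nabla\phi(e))$ to the energy. The potential $V$ is even, its derivative is Lipschitz, and
\begin{equation}\label{e.V}
0<c_-\leq V''\leq c_+<\infty\quad\text{almost everywhere.}
\end{equation}
The macroscopic cost of a slope $p\in\Rd$ is measured by the \emph{surface tension}. Let $\Lambda_L:=\{-L,\dots,L\}^d$, and let $\Omega_L^\circ$ be the Euclidean space of $(2L+1)\Zd$-periodic functions whose sum over $\Lambda_L$ vanishes. Set
\begin{equation}\label{e.sigma}
H_{L,p}(\phi):=\sum_{x\in\Lambda_L}\sum_{i=1}^dV\bigl(p_i+\phi(x+e_i)-\phi(x)\bigr),\qquad
\sigma_L(p):=-\frac1{|\Lambda_L|}\log\int_{\Omega_L^\circ}\exp(-H_{L,p}(\phi))\,d\phi .
\end{equation}
The surface tension, normalized to vanish at the origin, is $\bar\sigma:=\lim_{L\to\infty}(\sigma_L-\sigma_L(0))$.

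Funaki and Spohn~\cite{FS} showed that, under diffusive scaling, the Langevin dynamics of the model converges to a solution of $\partial_t\bar u=\nabla\cdot D_p\bar\sigma(\nabla\bar u)$. Armstrong and Dario~\cite[Theorem 1.1]{AD} obtained a rate of convergence. They build a random approximate solution by a two-scale expansion, and this forces them to estimate the oscillations of the flux $V'(\nabla\phi)$ in a weak norm. Our observation is that these oscillations can be ignored. Once the heights are known to have small variance, monotonicity alone relates the expected flux to the expected gradient, and it does so with the precision needed to recover their rate.

\subsection{The main result}\label{s.result}

The setting is that of~\cite{AD}. Fix a bounded $C^{1,1}$ domain $D\subseteq\Rd$ and put $I:=(-1,0)$, $Q:=I\times D$, $D^\ep:=D\cap\ep\Zd$ and $Q^\ep:=I\times D^\ep$. The data $f\in H^2(Q)$ is extended to $H^2(\R^{1+d})$ by a bounded extension operator. It is discretized through the local averages
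\[
[h]_\ep(t,x):=(2\ep)^{-d}\int_{[-\ep,\ep]^d}h(t,x+y)\,dy .
\]
Let $(B_t(x))_{t\in\R}$, $x\in\Zd$, be independent two-sided Brownian motions, and write $B^\ep_t(x):=\ep B_{t/\ep^2}(x/\ep)$. The rescaled Langevin equation is
\begin{equation}\label{e.langevin}
du(t,x)=\frac1\ep\sum_{y\in\ep\Zd,\ |y-x|=\ep}V'\Bigl(\frac{u(t,y)-u(t,x)}{\ep}\Bigr)dt+\sqrt2\,dB^\ep_t(x).
\end{equation}
For a nonnegative random variable $X$, the notation $X\leq\Ot(K)$ stands for $\E[\exp(X^2/K^2)]\leq2$. We also set
\[
\|v\|_{L^2(Q^\ep)}^2:=\ep^d\int_I\sum_{x\in D^\ep}|v(t,x)|^2\,dt\qquad\text{and}\qquad\rho(r):=1+|\log r|\,\indc_{\{d=2\}}.
\]

\begin{theorem}[Quantitative hydrodynamic limit]\label{t.main}
Let $f\in H^2(Q)$ and $\ep\in(0,1)$. Let $u^\ep$ solve~\eqref{e.langevin} in $Q^\ep$, with $u^\ep=[f]_\ep$ at time $-1$ and at the vertices outside $D^\ep$. Let $\bar u$ be the weak solution of
\begin{equation}\label{e.limit}
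\partial_t\bar u-\nabla\cdot D_p\bar\sigma(\nabla\bar u)=0\ \text{ in }Q,\qquad\bar u=f\ \text{ on }(\{-1\}\times D)\cup(I\times\partial D).
\end{equation}
There is a constant $C(d,c_-,c_+,D)<\infty$ such that
\begin{align}
\bigl\|\E[u^\ep]-\bar u\bigr\|_{L^2(Q^\ep)}&\leq C\ep^{\frac12}\bigl(\|f\|_{H^2(Q)}+\rho(\ep)^{\frac12}\bigr),\label{e.mean}\\
\bigl\|u^\ep-\E[u^\ep]\bigr\|_{L^2(Q^\ep)}&\leq\Ot\bigl(C\ep\rho(\ep)^{\frac12}\bigr).\label{e.fluct}
\end{align}
In particular,
\begin{equation}\label{e.main}
\|u^\ep-\bar u\|_{L^2(Q^\ep)}\leq\Ot\Bigl(C\bigl(1+\|f\|_{H^2(Q)}\bigr)\ep^{\frac12}\bigl(1+|\log\ep|^{\frac12}\indc_{\{d=2\}}\bigr)\Bigr).
\end{equation}
The same bounds hold in $L^2(Q)$ when lattice functions are taken to be constant on the cells $x+[-\frac\ep2,\frac\ep2)^d$.
\end{theorem}

In the lattice norms, the Sobolev function $\bar u$ is extended by $f$ and discretized like the data, that is, replaced by $[\bar u]_\ep$. If $d\leq3$, its point values may be used instead.

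\begin{remark}
\begin{enumerate}
\item The estimate~\eqref{e.main} is~\cite[Theorem 1.1]{AD}. There, the comparison with $\bar u$ is carried out in $L^2(Q)$ through piecewise constant extensions~\cite[Section 4.1.2]{AD}. Some averaging of $\bar u$ is necessary when $d\geq4$, since the statement with point values is then false (Remark~\ref{r.points}).
\item The proof also gives the convergence of the expected gradient and of the expected flux, strongly in $L^2$ and at the same rate; see~\eqref{e.PG}.
\item We do not treat the other results of~\cite{AD}, namely the error of the two-scale expansion itself, the $C^2$ regularity of $\bar\sigma$ and the large-scale regularity.
\end{enumerate}
\end{remark}

\subsection{The hydrodynamic limit as a div-curl lemma}\label{s.idea}

We explain the idea informally, ignoring the boundary and the logarithm. The expected height $m:=\E[u^\ep]$ and the expected flux $j:=\E[V'(\nabla^\ep u^\ep)]$ satisfy $\partial_tm=\nabla^\ep\cdot j$ exactly. What is missing is a relation between $j$ and $\nabla^\ep m$.

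Let $v_p$ be an equilibrium solution of slope $p$ driven by the same noise as $u^\ep$, and put $w:=u^\ep-v_p$ and $J:=V'(\nabla^\ep u^\ep)-V'(\nabla^\ep v_p)$. The quantity $\E[\nabla^\ep w\cdot J]$ is coercive, because $V'$ is monotone. We would like to know the same for
\[
\E[\nabla^\ep w]\cdot\E[J]=(\nabla^\ep m-p)\cdot\bigl(j-D_p\bar\sigma(p)\bigr).
\]
The difference between the two is the covariance of $\nabla^\ep w$ and $J$. Since $\partial_tw=\nabla^\ep\cdot J$, its average over a parabolic cylinder of radius $\kappa$ can be integrated by parts. It is then at most a small multiple of $\E[|J|^2]$, which is absorbed by the coercivity, plus $C\kappa^{-2}\var[w]\approx\ep^2\kappa^{-2}$. Choosing for $p$ the slope of $\bar u$ at the center of the cylinder costs a further $\kappa^2$. With $\kappa=\ep^{1/2}$ we arrive at
\[
c\int|\nabla^\ep m-\nabla\bar u|^2\leq\int(\nabla^\ep m-\nabla\bar u)\cdot\bigl(j-D_p\bar\sigma(\nabla\bar u)\bigr)+C\ep .
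\]
Up to discretization errors, the integral on the right is nonpositive, by the energy identity for $m-\bar u$.

\subsection{Background}

\subsubsection{Hydrodynamic limits of gradient interfaces}

The theorem of~\cite{FS} concerns the torus, and Dirichlet conditions were treated by Nishikawa~\cite{N}; see~\cite{F} for a survey. A continuum analogue is due to Cardaliaguet, Dirr and Souganidis~\cite{CDS}. These results are qualitative. The only earlier proof of~\eqref{e.main} that we know of is the one in~\cite{AD}. Dario~\cite{Da} later adapted the two-scale expansion to degenerate potentials on the torus, with a small algebraic rate.

From~\cite{FS} we take the coupling of two solutions by a common noise and the use of the $L^2$ distance. From~\cite{AD} we take the use of periodic dynamics as correctors, the differentiation with respect to discretized Brownian increments, the comparison of two tori to estimate $D_p\sigma_L-D_p\bar\sigma$, and the mesoscopic scale $\ep^{1/2}$.

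\subsubsection{Monotonicity methods}

Identifying a limiting flux by comparison with special solutions is the method of Minty~\cite{Mi}. In homogenization it is combined with the div-curl lemma of Murat and Tartar~\cite{Mu,T}. Our argument is a quantitative version in which expectations replace weak limits. The pairing of a variance bound with the Caccioppoli inequality is also familiar from the variational approach to quantitative homogenization~\cite{AS,AKM}. The way we let $p$ vary is the doubling of variables of Kru\v{z}kov~\cite{Kr}, as used for error estimates by Kuznetsov~\cite{Ku}. Rezakhanlou~\cite{R} implemented Kru\v{z}kov's theory for attractive particle systems by coupling with equilibria. Finally, our variance bound is a dynamical form of the trace of the Brascamp--Lieb inequality~\cite{BL}.

\subsection{Outline of the proof and comparison with the original argument}

The proof has three ingredients.
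\begin{enumerate}
\item[(i)] A bound on the fluctuations of a finite-dimensional diffusion in a convex potential (Proposition~\ref{p.trace}). It controls the variances of $u^\ep$ and of the correctors, and it provides all of the stochastic integrability.
\item[(ii)] The centered Caccioppoli inequality (Proposition~\ref{p.cacc}). Applied to two correctors, it yields every property of $\bar\sigma$ that we need. Applied to $u^\ep$ and a corrector, it yields the inequality of Section~\ref{s.idea}.
\item[(iii)] A deterministic energy estimate (Section~\ref{s.proof}).
\end{enumerate}
Appendix~\ref{s.app} contains the routine discretization of the limiting equation.

The proof in~\cite{AD} relies on the Nash--Aronson and De Giorgi--Nash--Moser estimates, on concentration for the space-time averages of the flux at every scale, on the multiscale Poincar\'e inequality and the space $H^{-1}_{\mathrm{par}}$, and on gluing correctors into a two-scale expansion. None of these appears below, and no result of~\cite{AD} is used. Besides textbook facts on Sobolev spaces, monotone operators and finite-dimensional diffusions, we quote only Horn's inequality for the singular values of a product of matrices.

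\subsection{Convention for constants}

The letter $C$ denotes a finite constant whose value may change at each occurrence. In Sections~\ref{s.prelim} and~\ref{s.corr} it depends only on $d,c_-,c_+$. In Section~\ref{s.hydro} and Appendix~\ref{s.app} it may also depend on $D$.

\section{Notation and preliminary results}\label{s.prelim}

\subsection{Notation}

Let $\ep\in(0,1]$; the superscript $\ep$ is dropped when $\ep=1$. The edges of $\ep\Zd$ are the pairs $e=(e^-,e^+)=(x,x+\ep e_i)$. For a function $v$ on vertices and a function $J$ on edges,
\[
\nabla^\ep v(e):=\frac{v(e^+)-v(e^-)}\ep,\qquad\nabla^\ep\cdot J(x):=\frac1\ep\sum_{i=1}^d\bigl(J(x,x+\ep e_i)-J(x-\ep e_i,x)\bigr).
\]
Since $V'$ is odd, the drift in~\eqref{e.langevin} is $\nabla^\ep\cdot V'(\nabla^\ep u)$. A map $\xi:\ep\Zd\to\Rd$, and in particular a constant vector, is identified with the function $(x,x+\ep e_i)\mapsto\xi_i(x)$ on edges.

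For a finite set $\Lambda\subseteq\ep\Zd$, we write $E(\Lambda)$ for the set of edges with at least one endpoint in $\Lambda$, and $\partial\Lambda$ for the set of their endpoints which are not in $\Lambda$. If $g$ vanishes outside $\Lambda$, then
\begin{equation}\label{e.ibp}
\sum_\Lambda g\,\nabla^\ep\cdot J=-\sum_{E(\Lambda)}J\,\nabla^\ep g .
\end{equation}
By~\eqref{e.V}, for all $a,b\in\R$,
\begin{equation}\label{e.mono}
(a-b)\bigl(V'(a)-V'(b)\bigr)\geq\frac{c_-}2(a-b)^2+\frac1{2c_+}\bigl(V'(a)-V'(b)\bigr)^2 .
\end{equation}
For two numbers or two vectors $a,b$, we measure the failure of such an inequality by the quadratic form
\[
\q(a,b):=c_0|a|^2+c_0|b|^2-a\cdot b,\qquad c_0:=\min\Bigl(\frac{c_-}2,\frac1{4c_+}\Bigr).
\]

\subsection{Two facts from linear algebra}

Let $s_1(T)\geq s_2(T)\geq\cdots$ be the singular values of a matrix $T$, and $\|T\|_{\HS}^2:=\sum_is_i(T)^2$ the sum of the squares of its entries.

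\begin{proposition}[Horn's inequality~\cite{H}, {\cite[Section 3.3]{HJ}}]\label{p.horn}
For any $N\times N$ matrices $T_1,\dots,T_n$,
\[
\|T_1\cdots T_n\|_{\HS}^2\leq\sum_{i=1}^N\prod_{l=1}^ns_i(T_l)^2 .
\]
\end{proposition}

The reason is that $s_1(T)\cdots s_k(T)$ is the norm of the $k$th exterior power of $T$, and so is submultiplicative, and that weak log-majorization implies weak majorization.

\begin{lemma}[Trace of the Green's function]\label{l.green}
Let $L\geq1$, and let $\Delta$ be either the discrete Laplacian on $\Omega^\circ_L$ or the Dirichlet Laplacian of a subset of $\Lambda_L$. Then $\tr\,(-\Delta)^{-1}\leq CL^d\rho(L)$.
\end{lemma}

\begin{proof}
By the min-max principle, we may assume that the subset is $\Lambda_L$. The eigenvalues of $-\Delta$ are $\sum_i4\sin^2\frac{\pi k_i}{2L+1}$, with $k\in\Lambda_L\setminus\{0\}$, in the periodic case, and $\sum_i4\sin^2\frac{\pi k_i}{4L+4}$, with $k\in\{1,\dots,2L+1\}^d$, in the Dirichlet case. In both cases the trace is at most $CL^2\sum_{k\in\Lambda_{2L+1}\setminus\{0\}}|k|^{-2}\leq CL^d\rho(L)$.
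\end{proof}

\subsection{Gaussian concentration for vector-valued maps}

The next statement and its proof are due to Maurey and Pisier~\cite{P}.

\begin{lemma}[Maurey--Pisier inequality]\label{l.MP}
Let $\gamma,\tilde\gamma$ be independent standard Gaussian vectors in $\R^n$. If the Jacobian matrix of $\Psi\in C^1(\R^n;\R^N)$ satisfies $\|\Psi'\|_{\HS}\leq K$ everywhere, then $|\Psi(\gamma)-\Psi(\tilde\gamma)|\leq\Ot(\pi K)$.
\end{lemma}

\begin{proof}
Put $\gamma_\alpha:=\gamma\sin\alpha+\tilde\gamma\cos\alpha$. Then $\Psi(\gamma)-\Psi(\tilde\gamma)=\int_0^{\pi/2}\Psi'(\gamma_\alpha)\partial_\alpha\gamma_\alpha\,d\alpha$, and $(\gamma_\alpha,\partial_\alpha\gamma_\alpha)$ has the law of $(\gamma,\tilde\gamma)$ for each $\alpha$. Let $T:=\Psi'(\gamma)/(2K)$, so that $\|T\|^2_{\HS}\leq\frac14$. Jensen's inequality and a Gaussian integration in $\tilde\gamma$ give
\[
\E\Bigl[\exp\frac{|\Psi(\gamma)-\Psi(\tilde\gamma)|^2}{\pi^2K^2}\Bigr]\leq\E\bigl[\exp|T\tilde\gamma|^2\bigr]=\E\Bigl[\prod_i\bigl(1-2s_i(T)^2\bigr)^{-\frac12}\Bigr]\leq\E\Bigl[\bigl(1-2\|T\|_{\HS}^2\bigr)^{-\frac12}\Bigr]\leq\sqrt2 .\qedhere
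\]
\end{proof}

\section{Fluctuations, correctors and the surface tension}\label{s.corr}

We prove the fluctuation bound in Section~\ref{s.fluct} and apply it to the correctors in Section~\ref{s.defcorr}. The centered Caccioppoli inequality is established in Section~\ref{s.cacc}, and Section~\ref{s.tension} draws its consequences for the surface tension.

\subsection{Fluctuations of a diffusion in a convex potential}\label{s.fluct}

Here $H'$ and $H''$ denote the gradient and the Hessian of $H$ in its second variable.

\begin{proposition}[Fluctuation estimate]\label{p.trace}
Let $H:[0,t]\times\R^N\to\R$ be such that $H'$ is continuous, and Lipschitz in the second variable. Assume that there are a positive definite matrix $A$ and $K<\infty$ such that, at each time, $A\leq H''\leq K\,\Id$ almost everywhere. Let $W$ be a standard Brownian motion in $\R^N$, and let $X$ solve
\begin{equation}\label{e.sde}
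dX_s=-H'(s,X_s)\,ds+\sqrt2\,dW_s
\end{equation}
with $X_0$ deterministic. Then $|X_t-\E[X_t]|\leq\Ot\bigl(5(\tr A^{-1})^{1/2}\bigr)$.
\end{proposition}

\begin{proof}
Let $n\geq Kt$ be an integer and $h:=t/n$. Let $H_n$ be a mollification of $H$ in the second variable at scale $1/n$. It obeys the same Hessian bounds, and $|H_n'-H'|\leq K/n$. Consider the Euler scheme
\[
Y_0:=X_0,\qquad Y_{k+1}:=Y_k-hH_n'(kh,Y_k)+\sqrt{2h}\,\gamma_{k+1},\qquad\gamma_{k+1}:=h^{-\frac12}\bigl(W_{(k+1)h}-W_{kh}\bigr).
\]
Then $Y_n$ is a smooth function $\Psi$ of the standard Gaussian vector $(\gamma_1,\dots,\gamma_n)$, and
\[
\frac{\partial Y_n}{\partial\gamma_k}=\sqrt{2h}\;T_{n-1}\cdots T_k,\qquad T_l:=\Id-hH_n''(lh,Y_l).
\]
Let $a_1\leq\dots\leq a_N$ be the eigenvalues of $A$. From $0\leq T_l\leq\Id-hA$ we get $s_i(T_l)\leq1-ha_i$. Hence, by Proposition~\ref{p.horn},
\[
\|\Psi'\|_{\HS}^2\leq2h\sum_{i=1}^N\sum_{k=1}^n(1-ha_i)^{2(n-k)}\leq2\sum_{i=1}^N\frac1{a_i}=2\tr A^{-1}.
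\]
Let $\tilde Y_n$ and $\tilde X_t$ be built from an independent copy of $W$. As $\pi\sqrt2\leq5$, Lemma~\ref{l.MP} gives $|Y_n-\tilde Y_n|\leq\Ot(5(\tr A^{-1})^{1/2})$. The noise is additive, so Gr\"onwall's lemma shows that $Y_n\to X_t$ for every continuous path $W$. By Fatou's lemma the bound passes to $|X_t-\tilde X_t|$. Jensen's inequality in the variable $\tilde X_t$ concludes the proof.
\end{proof}

\subsection{The first-order corrector}\label{s.defcorr}

Let $\mu_{L,p}$ be the probability measure on $\Omega_L^\circ$ with density proportional to $\exp(-H_{L,p})$, and write $\tau_L:=D_p\sigma_L$. The measure $\mu_{L,p}$ is translation invariant, and in particular centered. Differentiating~\eqref{e.sigma} therefore gives, on every edge,
\begin{equation}\label{e.tauL}
\int V'(p+\nabla\phi)\,d\mu_{L,p}(\phi)=\tau_L(p).
\end{equation}

\begin{definition}[First-order corrector]
For an integer $L\geq1$ and $p\in\Rd$, let $\phi_{L,p}:[-L^2,0]\times\Zd\to\R$ be the $(2L+1)\Zd$-periodic process such that $\phi_{L,p}(-L^2,\cdot)$ has law $\mu_{L,p}$ and is independent of $B$, and such that
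\[
v_{L,p}(t,x):=p\cdot x+\phi_{L,p}(t,x)
\]
solves~\eqref{e.langevin}, with $\ep=1$, at every $x\in\Lambda_L$.
\end{definition}

Only the following three properties of the corrector will be used.

\begin{lemma}[Slope, flux and variance of the corrector]\label{l.corr}
At every time in $[-L^2,0]$, and on every edge or vertex of $\Zd$,
\[
\E[\nabla v_{L,p}]=p,\qquad\E[V'(\nabla v_{L,p})]=\tau_L(p),\qquad\var[v_{L,p}]\leq C\rho(L).
\]
\end{lemma}

\begin{proof}
The drift sums to zero over $\Lambda_L$. The spatial mean of $\phi_{L,p}$ is thus a centered Gaussian variable of variance at most $2L^2/|\Lambda_L|\leq1$. The projection $X$ of $\phi_{L,p}$ onto $\Omega_L^\circ$ solves~\eqref{e.sde} in that space with $H=H_{L,p}$. It starts from the invariant measure $\mu_{L,p}$, so it has this law at all times. This gives the two identities, in view of~\eqref{e.tauL}.

We have $H_{L,p}''\geq A:=-c_-\Delta$, so two solutions of~\eqref{e.sde} driven by the same noise approach each other exponentially fast. Hence the covariance matrix of the solution started from $0$ converges, for large times, to that of $\mu_{L,p}$. Proposition~\ref{p.trace} and Lemma~\ref{l.green} then give
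\[
\sum_{x\in\Lambda_L}\var_{\mu_{L,p}}[\phi(x)]\leq C\tr A^{-1}\leq CL^d\rho(L).
\]
All the terms of this sum are equal, which proves the last claim.
\end{proof}

\subsection{The centered Caccioppoli inequality}\label{s.cacc}

This is the main step of the paper. Note that the right side of~\eqref{e.cacc} involves only the variance of $u-v$, and not its expectation.

\begin{proposition}[Centered Caccioppoli inequality]\label{p.cacc}
Let $\ep\in(0,1]$, $t_0<0$, and let $\Lambda\subseteq\ep\Zd$ be finite. Let $u,v:[t_0,0]\times(\Lambda\cup\partial\Lambda)\to\R$ be continuous processes, with square integrable suprema, which both solve~\eqref{e.langevin} in $(t_0,0)\times\Lambda$. Set
\[
P:=\E[\nabla^\ep u-\nabla^\ep v],\qquad G:=\E[V'(\nabla^\ep u)-V'(\nabla^\ep v)],\qquad\nu:=\var[u-v].
\]
Let $\lambda\in[0,\ep^{-1}]$, and let $\theta:\R\times\ep\Zd\to(0,\infty)$ be a deterministic weight such that
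\begin{equation}\label{e.weight}
|\log\theta(t,x)-\log\theta(s,y)|\leq\lambda^2|t-s|+\lambda|x-y| .
\end{equation}
Then, with $\theta(t,e):=\theta(t,e^-)$ on edges,
\begin{equation}\label{e.cacc}
\int_{t_0}^0\sum_{E(\Lambda)}\theta\,\q(P,G)\,dt\leq\sum_\Lambda(\theta\nu)(t_0,\cdot)+C\int_{t_0}^0\Bigl(\lambda^2\sum_\Lambda\theta\nu+\ep^{-2}\sum_{\partial\Lambda}\theta\nu\Bigr)dt .
\end{equation}
\end{proposition}

\begin{proof}
Write $w:=u-v$, $z:=w-\E[w]$ and $J:=V'(\nabla^\ep u)-V'(\nabla^\ep v)$. The noise cancels in the difference, so $\partial_tz=\nabla^\ep\cdot(J-G)$ in $\Lambda$. Since $z$ is centered and $G$ is deterministic, $\frac12\partial_t\nu=\E[z\,\nabla^\ep\cdot J]$ in $\Lambda$. On $E(\Lambda)$ we have
\[
\nabla^\ep(\theta z\indc_\Lambda)=\theta\,\nabla^\ep z+r,\qquad\text{where}\quad r(e):=z(e^+)\nabla^\ep\theta(e)-\nabla^\ep(\theta z\indc_{\partial\Lambda})(e).
\]
Moreover $\E[J\nabla^\ep z]=\E[J\nabla^\ep w]-PG$. Applying~\eqref{e.ibp} with $g=\theta z\indc_\Lambda$ and taking expectations, we find
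\[
\sum_{E(\Lambda)}\bigl(\E[\theta J\nabla^\ep w+Jr]-\theta PG\bigr)=-\frac12\sum_\Lambda\theta\,\partial_t\nu .
\]
By~\eqref{e.mono} and Young's inequality,
\[
\theta J\nabla^\ep w+Jr\geq c_0\theta\bigl((\nabla^\ep w)^2+J^2\bigr)-c_+\frac{r^2}\theta .
\]
Since $\E[(\nabla^\ep w)^2]\geq P^2$ and $\E[J^2]\geq G^2$, it follows that
\begin{equation}\label{e.cacc1}
\sum_{E(\Lambda)}\theta\,\q(P,G)\leq-\frac12\sum_\Lambda\theta\,\partial_t\nu+c_+\sum_{E(\Lambda)}\frac{\E[r^2]}\theta .
\end{equation}
By~\eqref{e.weight} and $\lambda\ep\leq1$, the values of $\theta$ at the two ends of an edge differ by a factor of at most $3$, and $|\nabla^\ep\theta|\leq2\lambda\theta$. Therefore
\[
\sum_{E(\Lambda)}\frac{\E[r^2]}\theta\leq C\lambda^2\sum_{\Lambda}\theta\nu+C\ep^{-2}\sum_{\partial\Lambda}\theta\nu .
\]
Finally, $|\partial_t\theta|\leq\lambda^2\theta$ and $\nu\geq0$, so $-\int_{t_0}^0\theta\,\partial_t\nu\,dt\leq(\theta\nu)(t_0,\cdot)+\lambda^2\int_{t_0}^0\theta\nu\,dt$. Integrating~\eqref{e.cacc1} in time gives~\eqref{e.cacc}.
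\end{proof}

\subsection{The surface tension}\label{s.tension}

The conclusions of the next proposition are known~\cite{FS,F}, and~\cite[Section 3.4]{AD} has a better rate. We include the proof because it follows at once from Proposition~\ref{p.cacc}.

\begin{proposition}[Convergence and convexity of the surface tension]\label{p.tension}
The limit $\bar\sigma$ exists and is $C^1$. Its gradient $\tau:=D_p\bar\sigma$ satisfies $\tau(0)=0$ and, for all $p,p'\in\Rd$ and $L\geq1$,
\begin{gather}
|\tau_L(p)-\tau(p)|^2\leq C\rho(L)L^{-1},\label{e.rate}\\
c_0|p-p'|^2+c_0|\tau(p)-\tau(p')|^2\leq(p-p')\cdot\bigl(\tau(p)-\tau(p')\bigr).\label{e.taumono}
\end{gather}
In particular, $\tau$ is Lipschitz and strongly monotone.
\end{proposition}

\begin{proof}
Let $L\leq L'\leq2L$. Apply Proposition~\ref{p.cacc} to $v_{L,p}$ and $v_{L',p'}$, with $\ep=1$, $\Lambda=\Lambda_L$, $t_0=-L^2$, $\theta=1$ and $\lambda=0$. By Lemma~\ref{l.corr}, the right side of~\eqref{e.cacc} is at most $CL^{d+1}\rho(L)$, and $P$ and $G$ are constant vectors. The set $E(\Lambda_L)$ has the same number of edges in each direction, and this number is at least $L^d$. Hence
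\begin{equation}\label{e.twotori}
\q\bigl(p-p',\tau_L(p)-\tau_{L'}(p')\bigr)\leq C\rho(L)L^{-1}.
\end{equation}
For $p=p'$ this reads $|\tau_L(p)-\tau_{L'}(p)|\leq C(\rho(L)/L)^{1/2}$. Summing over dyadic scales shows that $\tau_L$ converges uniformly to a limit $\tau$ satisfying~\eqref{e.rate}. Thus $\sigma_L-\sigma_L(0)$ converges to a $C^1$ function with gradient $\tau$. Letting $L\to\infty$ in~\eqref{e.twotori} gives~\eqref{e.taumono}. The functions $\sigma_L$ are even because $V$ is, so $\tau(0)=0$.
\end{proof}

\section{The quantitative hydrodynamic limit}\label{s.hydro}

We discretize $\bar u$ in Section~\ref{s.disc} and bound the fluctuations of $u^\ep$ in Section~\ref{s.fluctu}. Section~\ref{s.doubling} makes the argument of Section~\ref{s.idea} rigorous, and Section~\ref{s.proof} concludes.

From now on $M:=\|f\|_{H^2(Q)}$. We write $\langle g,h\rangle:=\ep^d\int_I\sum gh\,dt$ and $\|g\|^2:=\langle g,g\rangle$, where the sum runs over $D^\ep$ for functions on vertices and over $E(D^\ep)$ for functions on edges. The regularity of $D$ implies $|D^\ep|\leq C\ep^{-d}$ and $|\partial D^\ep|\leq C\ep^{1-d}$.

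\subsection{Discretization of the limiting equation}\label{s.disc}

The following deterministic statement says that local averages of $\bar u$ almost solve a lattice version of~\eqref{e.limit}. It is proved in Appendix~\ref{s.app}.

\begin{proposition}[Discretization]\label{p.disc}
There exist $\xi:\R\times\ep\Zd\to\Rd$ and $U:[-1,0]\times\ep\Zd\to\R$ with the following properties. The function $U$ is absolutely continuous in time and equals $[f]_\ep$ at time $-1$ and outside $D^\ep$. For every $(s,y)\in\R\times\ep\Zd$, and every $g\in L^2(Q^\ep)$ extended by zero,
\begin{gather}
\|U-\bar u\|_{L^2(Q^\ep)}+\|U-\bar u\|_{L^2(Q)}+\|\nabla^\ep U-\xi\|\leq CM\ep^{\frac12},\label{e.d1}\\
\ep^d\int_\R\sum_{x\in\ep\Zd}|\xi(t,x)-\xi(t-s,x-y)|^2\,dt\leq CM^2\bigl(|s|+|y|^2\bigr),\label{e.d2}\\
\bigl|\langle\partial_tU,g\rangle+\langle\tau(\xi),\nabla^\ep g\rangle\bigr|\leq CM\ep\,\|\nabla^\ep g\|.\label{e.d3}
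\end{gather}
\end{proposition}

\subsection{Fluctuations of the dynamics}\label{s.fluctu}

Fix an integer $L\in[\ep^{-1},C\ep^{-1}]$ such that $D^\ep\subseteq\ep\Lambda_L$. The restriction of $u^\ep$ to $D^\ep$ solves~\eqref{e.sde} from time $-1$, with
\[
H(t,X):=\sum_{e\in E(D^\ep)}V(\nabla^\ep X(e)),\qquad\text{where }X:=[f]_\ep(t,\cdot)\text{ on }\partial D^\ep .
\]
Its Hessian is bounded below by $A:=-c_-\ep^{-2}\Delta$, where $\Delta$ is the Dirichlet Laplacian of $\ep^{-1}D^\ep$. By Lemma~\ref{l.green}, $\tr A^{-1}\leq C\ep^{2-d}\rho(\ep)$. Proposition~\ref{p.trace} therefore gives, for every $t\in[-1,0]$,
\begin{equation}\label{e.fluct.t}
\Bigl(\ep^d\sum_{x\in D^\ep}\bigl|u^\ep(t,x)-\E[u^\ep(t,x)]\bigr|^2\Bigr)^{\frac12}\leq\Ot\bigl(C\ep\rho(\ep)^{\frac12}\bigr),\qquad\text{and so}\qquad\ep^d\sum_{x\in D^\ep}\var[u^\ep(t,x)]\leq C\ep^2\rho(\ep).
\end{equation}

\subsection{Monotonicity of the expected flux}\label{s.doubling}

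With $\xi$ as in Proposition~\ref{p.disc}, define the deterministic functions
\[
m:=\E[u^\ep],\qquad j:=\E[V'(\nabla^\ep u^\ep)],\qquad P:=\nabla^\ep m-\xi,\qquad G:=j-\tau(\xi).
\]

\begin{proposition}[Approximate monotonicity]\label{p.approx}
We have
\begin{equation}\label{e.approx}
\frac{c_0}2\bigl(\|P\|^2+\|G\|^2\bigr)\leq\langle P,G\rangle+C\ep\bigl(M^2+\rho(\ep)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $d\zeta$ be the product of the Lebesgue and counting measures on $\R\times\ep\Zd$. Define
\[
\theta(s,y):=Z^{-1}\exp\bigl(-\ep^{-1}|s|-\ep^{-\frac12}|y|\bigr),\qquad\theta_\zeta:=\theta(\cdot-\zeta),
\]
where $Z$ is chosen so that $\theta$ has integral one. Each $\theta_\zeta$ satisfies~\eqref{e.weight} with $\lambda=\ep^{-1/2}$. Since $\ep\leq\ep^{1/2}$, the sums in $y$ are comparable to integrals, and we have
\begin{equation}\label{e.theta}
\int\theta_\zeta(t,x)\,d\zeta=1\quad\text{for all }(t,x),\qquad\int_\R\sum_{y\in\ep\Zd}\theta(s,y)\bigl(|s|+|y|^2\bigr)ds\leq C\ep .
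\end{equation}

\smallskip
\textit{Step 1. Comparison with a fixed slope.}
For $p\in\Rd$, the process $v(t,x):=\ep v_{L,p}(t/\ep^2,x/\ep)$ solves~\eqref{e.langevin} in $Q^\ep$. By Lemma~\ref{l.corr}, its expected gradient is $p$, its expected flux is $\tau_L(p)$, and
\[
\var[u^\ep-v]\leq\bar\nu:=2\var[u^\ep]+C\ep^2\rho(\ep).
\]
The function $\bar\nu$ does not depend on $p$. By Proposition~\ref{p.cacc}, for all $p$ and $\zeta$,
\begin{equation}\label{e.fixedp}
\bigl\langle\theta_\zeta,\,\q(\nabla^\ep m-p,\,j-\tau_L(p))\bigr\rangle\leq\mathcal E(\zeta):=\ep^d\sum_{D^\ep}(\theta_\zeta\bar\nu)(-1,\cdot)+C\ep^d\int_I\Bigl(\ep^{-1}\sum_{D^\ep}\theta_\zeta\bar\nu+\ep^{-2}\sum_{\partial D^\ep}\theta_\zeta\bar\nu\Bigr)dt .
\end{equation}
Integration in $\zeta$ removes the weights from $\mathcal E$. Using~\eqref{e.fluct.t} in $D^\ep$, and the fact that $u^\ep$ is deterministic on $\partial D^\ep$, we obtain
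\begin{equation}\label{e.err1}
\int\mathcal E(\zeta)\,d\zeta\leq C\ep^2\rho(\ep)\bigl(1+\ep^{-1}+\ep^{d-2}|\partial D^\ep|\bigr)\leq C\ep\rho(\ep).
\end{equation}

\smallskip
\textit{Step 2. Letting the slope vary.}
The inequality~\eqref{e.fixedp} is deterministic, and we use it with $p=\xi(\zeta)$. The arguments of $\q$ are then $P+a_\zeta$ and $G+b_\zeta$, where
\[
a_\zeta:=\xi-\xi(\zeta),\qquad b_\zeta:=\tau(\xi)-\tau_L(\xi(\zeta)).
\]
Since $\q$ is a quadratic form, Young's inequality gives, on each edge,
\[
\frac{c_0}2(P^2+G^2)-PG\leq\q(P+a_\zeta,G+b_\zeta)+C(a_\zeta^2+b_\zeta^2).
\]
We pair this with $\theta_\zeta$ and integrate in $\zeta$. By~\eqref{e.theta}, \eqref{e.fixedp} and~\eqref{e.err1},
\[
\frac{c_0}2\bigl(\|P\|^2+\|G\|^2\bigr)-\langle P,G\rangle\leq C\ep\rho(\ep)+C\int\langle\theta_\zeta,a_\zeta^2+b_\zeta^2\rangle\,d\zeta .
\]
Proposition~\ref{p.tension} gives $|a_\zeta|^2+|b_\zeta|^2\leq C|\xi-\xi(\zeta)|^2+C\ep\rho(\ep)$ at each point $(t,x)$. We substitute $\zeta=(t-s,x-y)$ and apply~\eqref{e.d2} and~\eqref{e.theta} to get
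\[
\int\langle\theta_\zeta,a_\zeta^2+b_\zeta^2\rangle\,d\zeta\leq CM^2\int_\R\sum_{y\in\ep\Zd}\theta(s,y)\bigl(|s|+|y|^2\bigr)ds+C\ep\rho(\ep)\leq C\ep\bigl(M^2+\rho(\ep)\bigr).\qedhere
\]
\end{proof}

\subsection{Energy estimate and proof of Theorem~\ref{t.main}}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
\textit{Step 1. The expectation.}
The function $g:=m-U$ vanishes at time $-1$ and outside $D^\ep$. Taking expectations in~\eqref{e.langevin} gives $\partial_tm=\nabla^\ep\cdot j$ in $Q^\ep$, so that $\langle\partial_tm,g\rangle+\langle j,\nabla^\ep g\rangle=0$. Subtracting~\eqref{e.d3}, we find
\[
\langle\partial_tg,g\rangle+\langle G,\nabla^\ep g\rangle\leq CM\ep\|\nabla^\ep g\| .
\]
The first term equals $\frac12\ep^d\sum_{D^\ep}g(0,\cdot)^2\geq0$. By~\eqref{e.d1}, $\|\nabla^\ep g-P\|\leq CM\ep^{1/2}$. Hence
\[
\langle P,G\rangle\leq CM\ep^{\frac12}\bigl(\|P\|+\|G\|\bigr)+CM^2\ep .
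\]
We insert this into~\eqref{e.approx} and absorb the linear terms, which yields
\begin{equation}\label{e.PG}
\|\nabla^\ep m-\xi\|+\|j-\tau(\xi)\|\leq C\ep^{\frac12}\bigl(M+\rho(\ep)^{\frac12}\bigr).
\end{equation}
The same bound follows for $\|\nabla^\ep g\|$, and then for $\|g\|$ by the discrete Poincar\'e inequality. Together with~\eqref{e.d1}, this proves~\eqref{e.mean}.

\smallskip
\textit{Step 2. The conclusion.}
The estimate~\eqref{e.fluct} follows from~\eqref{e.fluct.t} and Jensen's inequality, in the form $\exp(\int_IY_t\,dt)\leq\int_I\exp(Y_t)\,dt$. Adding~\eqref{e.mean} and~\eqref{e.fluct} gives~\eqref{e.main}. The functions $g$ and $u^\ep-m$ vanish outside $D^\ep$, so their $L^2(Q)$ norms are at most their $L^2(Q^\ep)$ norms. In view of~\eqref{e.d1}, the three estimates therefore hold in $L^2(Q)$ as well.
\end{proof}

\appendix

\section{Regularity and discretization of the limiting equation}\label{s.app}

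This appendix is deterministic. It uses only that $\tau=D_p\bar\sigma$ is Lipschitz and strongly monotone, with $\tau(0)=0$. The first lemma is classical (compare~\cite[Section 8.4]{G}); we recall its proof to show that it needs no further smoothness of $\tau$, $D$ or $f$.

\begin{lemma}[Regularity of the limit]\label{l.reg}
We have $\|\partial_t\bar u\|_{L^2(Q)}+\|\bar u\|_{L^2(I;H^2(D))}\leq CM$.
\end{lemma}

\begin{proof}
\textit{Step 1. The time derivative.}
The unique solution $\bar u$ is the weak limit of its Galerkin approximations $u_n$, for which $u_n-f$ takes values in a finite-dimensional subspace of $H^1_0(D)$ and vanishes at time $-1$; see~\cite[Chapter 2]{L}. Testing with $\partial_t(u_n-f)$ gives
\[
\int_D|\partial_tu_n|^2+\frac d{dt}\int_D\bar\sigma(\nabla u_n)=\int_D\bigl(\partial_tu_n\,\partial_tf+\tau(\nabla u_n)\cdot\nabla\partial_tf\bigr).
\]
Here $\bar\sigma(p)$ and $|\tau(p)|^2$ are both comparable to $|p|^2$, and $\|f(-1,\cdot)\|_{H^1(D)}\leq CM$. The inequalities of Young and Gr\"onwall give $\|u_n\|_{H^1(Q)}\leq CM$, and so $\|\bar u\|_{H^1(Q)}\leq CM$.

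\smallskip
\textit{Step 2. The second derivatives.}
For almost every $t$, the function $v:=\bar u(t,\cdot)$ solves $\nabla\cdot\tau(\nabla v)=h:=\partial_t\bar u(t,\cdot)$, with $v-f(t,\cdot)\in H^1_0(D)$. It suffices to show that
\[
\|\nabla^2v\|_{L^2(D)}\leq CK,\qquad K:=\|h\|_{L^2(D)}+\|v\|_{H^1(D)}+\|f(t,\cdot)\|_{H^2(D)} .
\]
Near a boundary point, flatten $\partial D$ by a volume-preserving $C^{1,1}$ change of variables; such a map preserves $H^2$. In a half-ball of $\{x_d>0\}$, the equation becomes $\nabla\cdot F=h$, where $F=T^{\top}\tau(T\nabla v)$ and the matrix fields $T$ and $T^{-1}$ are Lipschitz. Let $\delta_k$ be a difference quotient in the direction $e_k$, let $\delta_k^*$ be its adjoint, and let $\eta$ be a cutoff function. By~\eqref{e.taumono},
\[
|\delta_kF|\leq C\bigl(|\delta_k\nabla v|+|\nabla v|\bigr),\qquad\delta_kF\cdot\delta_k\nabla v\geq C^{-1}|\delta_k\nabla v|^2-C|\nabla v|^2 .
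\]
For $k<d$, the function $\delta_k^*(\eta^2\delta_k(v-f))$ is an admissible test function. Using it together with these two bounds and Young's inequality, we get $\|\eta\,\delta_k\nabla v\|_{L^2}\leq CK$. Thus, in a smaller half-ball, $\partial_k\nabla v$ and $\partial_kF$ are bounded by $CK$ in $L^2$ for $k<d$. So is $\partial_dF_d=h-\sum_{k<d}\partial_kF_k$. Strong monotonicity in the last variable gives
\[
|\delta_d\partial_dv|\leq C\Bigl(|\delta_dF_d|+\sum_{k<d}|\delta_d\partial_kv|+|\nabla v|\Bigr),
\]
which bounds $\partial_d^2v$. In the interior, the test function is admissible for every $k\leq d$. A finite covering of $\overline D$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.disc}]
\textit{Step 1. Definition of $U$ and $\xi$.}
The function $w:=\bar u-f$ vanishes at time $-1$ and on $I\times\partial D$. Extend it in space by a linear operator bounded on both $L^2$ and $H^2$~\cite[Chapter VI]{S}. Then extend it in time, evenly across $t=0$ and by zero for $|t|>1$. The function $\hat u:=f+w$ agrees with $\bar u$ on $Q$, and Lemma~\ref{l.reg} gives
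\begin{equation}\label{e.ext}
\|\partial_t\hat u\|_{L^2(\R^{1+d})}+\|\hat u\|_{L^2(\R;H^2(\Rd))}+\|w\|_{L^2(\R;H^2(\Rd))}\leq CM .
\end{equation}
We define
\[
U:=[f]_\ep+\indc_{D^\ep}[w]_\ep,\qquad\xi:=[\nabla\hat u]_\ep .
\]
Then $U$ has the required initial and boundary values, and $U=[\hat u]_\ep$ in $Q^\ep$.

We use two properties of the averages. Let $\square_x:=x+[-2\ep,2\ep]^d$, and let $\Gamma$ be either an axis-parallel cube of side $2\ep$ contained in $\square_x$ or a face of such a cube. Then
\begin{equation}\label{e.avg}
\ep^d\sum_{x\in\ep\Zd}|[h]_\ep(x)|^2\leq\|h\|_{L^2(\Rd)}^2,\qquad\fint_\Gamma|h-[h]_\ep(x)|^2\leq C\ep^{2-d}\int_{\square_x}|\nabla h|^2 .
\end{equation}
The first bound is Jensen's inequality, and the second follows from the Poincar\'e and trace inequalities. The cubes $\square_x$ have bounded overlap, so the second bound can be summed over $x\in\ep\Zd$.

\smallskip
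\textit{Step 2. Proof of~\eqref{e.d2}.}
By~\eqref{e.avg}, the left side is at most $\|\nabla\hat u-\nabla\hat u(\cdot-s,\cdot-y)\|^2_{L^2(\R^{1+d})}$. For frequencies $(\omega,k)\in\R\times\Rd$,
\[
|k|^2\bigl|1-\exp\bigl(i(s\omega+y\cdot k)\bigr)\bigr|^2\leq4|s||\omega||k|^2+2|y|^2|k|^4\leq2\bigl(|s|+|y|^2\bigr)\bigl(\omega^2+|k|^4\bigr).
\]
Plancherel's identity and~\eqref{e.ext} give~\eqref{e.d2}.

\smallskip
\textit{Step 3. Proof of~\eqref{e.d1}.}
Let $S_r:=\{x\in\Rd:\dist(x,\partial D)\leq r\}$. We claim that
\begin{equation}\label{e.layer}
\|w\|_{L^2(I\times S_r)}\leq CMr^{\frac32}.
\end{equation}
We may assume that $r$ is small, and work in coordinates in which $\partial D$ is locally a graph. Locally, a vertical line meets $S_r$ within a segment of length $Cr$ which crosses $\partial D$. On almost every line, $w$ vanishes at the crossing point. On the segment we therefore have
\[
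|w|^2\leq Cr^2\sup|\partial_dw|^2\leq Cr^2\int_\R\bigl(|\partial_dw|^2+|\partial_d^2w|^2\bigr)dx_d .
\]
Integrating and using~\eqref{e.ext} proves~\eqref{e.layer}.

The difference $U-[\hat u]_\ep$ vanishes on $D^\ep$ and equals $-[w]_\ep$ elsewhere. The exterior vertices which enter~\eqref{e.d1} lie in $S_{C\ep}$. By~\eqref{e.layer}, replacing $U$ with $[\hat u]_\ep$ thus changes the second term of~\eqref{e.d1} by at most $CM\ep^{3/2}$, and the third by at most $CM\ep^{1/2}$. After this replacement both terms are at most $CM\ep$, by~\eqref{e.avg} and the identity
\[
\nabla^\ep[\hat u]_\ep(x,x+\ep e_i)=\fint_0^\ep[\partial_i\hat u]_\ep(x+re_i)\,dr .
\]

For the first term of~\eqref{e.d1}, we check the two conventions of Section~\ref{s.result}. The extension of $\bar u$ by $f$ differs from $\hat u$ by $w\indc_{\Rd\setminus D}$, so~\eqref{e.layer} gives $\|U-[\bar u]_\ep\|_{L^2(Q^\ep)}\leq CM\ep^{3/2}$. If $d\leq3$, the functional $h\mapsto h(x)-[h]_\ep(x)$ is bounded on $H^2(\square_x)$ and vanishes on affine functions. By scaling, its square is at most $C\ep^{4-d}\int_{\square_x}|\nabla^2h|^2$. With point values, the first term is therefore at most $CM\ep^2$.

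\smallskip
\textit{Step 4. Proof of~\eqref{e.d3}.}
Let $F:=\tau(\nabla\hat u)\in L^2(\R;H^1(\Rd))$ and $R:=\partial_t\hat u-\nabla\cdot F$. Then $R=0$ in $Q$ and $\|R\|_{L^2(\R^{1+d})}\leq CM$. For $e=(x,x+\ep e_i)$, let $\Phi(e)$ be the mean of $F_i$ over the two faces $e^\pm+\{y\in[-\ep,\ep]^d:y_i=0\}$. The divergence theorem gives $[\nabla\cdot F]_\ep=\nabla^\ep\cdot\Phi$. Hence $\partial_tU=\nabla^\ep\cdot\Phi+[R]_\ep$ in $Q^\ep$, and by~\eqref{e.ibp},
\[
\langle\partial_tU,g\rangle+\langle\tau(\xi),\nabla^\ep g\rangle=\langle\tau(\xi)-\Phi,\nabla^\ep g\rangle+\langle[R]_\ep,g\rangle .
\]
Since $\tau$ is Lipschitz, \eqref{e.avg} applied to $\nabla\hat u$ gives $\|\tau(\xi)-\Phi\|\leq CM\ep$. For the last term, $\|[R]_\ep\|\leq CM$, and $[R]_\ep$ vanishes on $D^\ep\setminus S_{\sqrt d\ep}$. By the exterior ball condition for small $\ep$, and by the boundedness of $D$ otherwise, each vertex of $D^\ep\cap S_{\sqrt d\ep}$ is joined to a vertex outside $D^\ep$ by a path of at most $C$ edges. Each edge belongs to at most $C$ of these paths. Summing $\nabla^\ep g$ along them gives $\|g\indc_{S_{\sqrt d\ep}}\|\leq C\ep\|\nabla^\ep g\|$, and~\eqref{e.d3} follows.
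\end{proof}

\begin{remark}\label{r.points}
When $d\geq4$, point values of $\bar u$ cannot be used in~\eqref{e.main}. Take $V(x)=x^2/2$, so that~\eqref{e.limit} is the heat equation, and let $D$ be the unit ball. Let $Z_n$ be the zonal harmonic polynomial of degree $n$ with pole $e_1$ and $Z_n(e_1)=1$. These polynomials are orthogonal in $H^2(D)$, with $\|Z_n\|^2_{H^2(D)}\leq Cn^{5-d}$. Hence $f:=\sum_{n\geq2}(n\log n)^{-1}Z_n$ belongs to $H^2(D)$, and $\bar u=f$. As $\ep\uparrow\frac12$, the value of $\bar u$ at the vertex $2\ep e_1\in D^\ep$ tends to infinity, while $\E[\|u^\ep\|_{L^2(Q^\ep)}]$ stays bounded.
\end{remark}

\end{document}
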